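\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Pp}{\mathcal{P}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{fact}[prop]{Fact}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newtheorem*{claim}{Claim}
\newtheorem*{Thm1}{Theorem 1}
\newtheorem*{Thm2}{Theorem 2}
\newtheorem*{Cor3}{Corollary 3}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}

\begin{document}

\title{Geometric Data for Right-Angled Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Two boundaries of a CAT(0) group need not be equivariantly homeomorphic.
C. Croke and B. Kleiner found a complete invariant of the boundary action for groups resembling
graph manifold groups, and asked for such an invariant for other groups. We answer their question
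for every right-angled Coxeter group and all of its geometric actions on CAT(0) spaces. The
invariant is a finite list of length functions, each taken up to scale. Along the way we show that
whenever a Coxeter group acts geometrically on a CAT(0) space, each special subgroup acts
cocompactly on a convex subset. This answers a question of K. Ruane.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
An action of a group $G$ on a metric space is \textit{geometric} if it is proper, cocompact, and
isometric. When the space $X$ is CAT(0), the action extends to the \textit{visual boundary}
$\partial X$, which consists of the asymptote classes of geodesic rays (see \cite[Ch II.8]{BH}).
Suppose $G$ acts geometrically on two CAT(0) spaces $X$ and $X'$, with basepoints $x_0$ and $x_0'$.
Sending each point of $X$ to $gx_0'$, where $gx_0$ is a nearest orbit point, gives a quasi-isometry
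$\Phi:X\to X'$. We take $\Phi(x_0)=x_0'$. The translation lengths of $g\in G$ on the two spaces
will be written $\ell(g)$ and $\ell'(g)$.

If $G$ is word hyperbolic, then $\Phi$ extends to an equivariant homeomorphism
$\partial X\to\partial X'$. C. Hruska and B. Kleiner proved the same for groups with isolated flats
(\cite{HK}). P. Bowers and K. Ruane showed in \cite{BR} that for $F_2\times\Z$ the two boundaries
are equivariantly homeomorphic, although $\Phi$ may fail to extend. M. Gromov had asked whether
an equivariant homeomorphism always exists.

The answer is no, by examples of S. Buyalo (\cite{Bu}) and of C. Croke and B. Kleiner
(\cite{CK1,CK2}). In \cite{CK2}, Croke and Kleiner determined exactly when two actions of an
\textit{admissible} group have equivariantly homeomorphic boundaries. They called their invariant
the \textit{geometric data} of the action. The first open question in their paper asks what should
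replace the geometric data for other groups.

Coxeter groups are a natural test case, and there are examples showing that the question has content
for them. S. Yamagata gave a right-angled Coxeter group for which $\Phi$ need not extend
(\cite{Ya}). Y. Qing used \cite{CK2} to give one with two inequivalent boundary actions, and asked
whether the boundary action of a square complex changes when squares are replaced by rectangles
(\cite{Qi}). T. Hosaka gave conditions on the geodesics of $X$ and $X'$ under which $\Phi$ extends,
and posed the problem of equivariant rigidity for Coxeter groups, including the right-angled ones
(\cite{Ho2,Ho3}).

In this article we find the geometric data for all right-angled Coxeter groups. Let $(W,S)$ be a
right-angled Coxeter system, with $S$ finite. For $J\subset S$, let $W_J$ be the \textit{special
subgroup} generated by $J$, and let $J^\perp$ be the set of elements of $S-J$ which commute with all
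of $J$. We make $S$ into a graph by joining two generators when they do \textit{not} commute, and
the words \textit{connected} and \textit{component} refer to this graph. The group $W$ is
\textit{irreducible} if $S$ is connected. We call $J$ \textit{active} if it is connected and both
$W_J$ and $W_{J^\perp}$ are infinite. Our main result is as follows.

\begin{Thm1}
Let a right-angled Coxeter group $W$ act geometrically on CAT(0) spaces $X$ and $X'$, and let
$\delta=1/(2|S|+4)$. The following are equivalent:
\begin{enumerate}
\item For every active $J\subset S$, there is a $\lambda_J>0$ such that $\ell'=\lambda_J\ell$ on $W_J$.
\item There is a constant $C$ such that for all $y\in X$ and $z\in[x_0,y]$,
\[
 d\bigl(\Phi(z),[x_0',\Phi(y)]\bigr)\le C\bigl(1+d(x_0,z)\bigr)^{1-\delta}.
\]
\item $\Phi$ extends continuously to an equivariant homeomorphism $\partial X\to\partial X'$.
\end{enumerate}
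If $W$ is irreducible, then these are also equivalent to:
\begin{enumerate}
\item[(4)] $\partial X$ and $\partial X'$ are equivariantly homeomorphic.
\end{enumerate}
In general, (4) holds iff (1) holds for each irreducible factor of $W$, regarded as a Coxeter group
in its own right.
\end{Thm1}

Nothing is assumed about $X$ and $X'$ beyond the CAT(0) condition. They need not be cube complexes,
and the generators need not act as reflections. This brings us to a question of Ruane in
M. Bestvina's problem list (\cite[Sec 2]{Be}): when a Coxeter group acts on a CAT(0) space, does each
special subgroup act cocompactly on a closed convex subset? As $W$ is itself a special subgroup, we
must assume the action is cocompact, at least on a convex subset. Hosaka proved that the answer is
yes for actions by reflections (\cite{Ho1}), and M. Mihalik and S. Tschantz proved that special
subgroups are always quasiconvex (\cite{MT}). Our first step is an elementary proof of the full
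statement.

\begin{Thm2}
Let $W$ be any finitely generated Coxeter group acting geometrically on a CAT(0) space $X$. Then
every special subgroup of $W$ acts cocompactly on a nonempty closed convex subset of $X$.
\end{Thm2}

Theorem 1 solves Hosaka's equivariant rigidity problem in the right-angled case, and answers Qing's
question for right-angled Davis complexes of any dimension. Given $x:S\to(0,\infty)$, let $\Sigma_x$
be the Davis complex with its cubes stretched so that the edges labeled $s$ have length $x_s$.

\begin{Cor3}
Let $W$ be an irreducible right-angled Coxeter group. Then $\partial\Sigma_x$ and
$\partial\Sigma_{x'}$ are equivariantly homeomorphic iff $x'/x$ is constant on every active set with
at least three elements. If there is no such set, then all CAT(0) boundaries of $W$ are equivariantly
homeomorphic. Otherwise there are continuum many which are pairwise inequivalent.
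\end{Cor3}

The uniqueness statement here also follows from \cite{HK} and \cite{Ca}, since the groups with no such
set have isolated flats. We make no claim about Theorem 1 for Coxeter groups which are not
right-angled, and we have not tried to optimize $\delta$.

\section{Croke and Kleiner's Geometric Data}
\label{sec:CK}
We first recall the result we are imitating. An admissible group is the fundamental group of a
certain kind of graph of groups. Each edge group is $\Z^2$, and each vertex group $G_v$ is a central
extension of a hyperbolic group by $\Z$. In a geometric action, $G_v$ preserves a convex subset
$Y_v\times\R$. The geometric data at $v$ are the translation length function of $G_v$ on $Y_v$ and
the homomorphism by which $G_v$ translates $\R$.

\begin{ThmA} \cite[Sec 1]{CK2}
Two geometric actions of an admissible group have equivariantly homeomorphic boundaries iff their
geometric data agree up to scale at every vertex. In this case $\Phi$ extends to the boundary.
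\end{ThmA}

The proof follows a geodesic through the Bass--Serre tree and shadows it by a geodesic in a
\textit{template}, which is a chain of flat planes and strips. Comparing the templates for $X$ and
$X'$ shows that $\Phi$ bends geodesics sublinearly. The extension then comes from the following
general fact, which we will also use.

\begin{ThmB} \cite[Sec 2.2]{CK2}
Let $\Phi:X\to X'$ be a quasi-isometric embedding of proper CAT(0) spaces. Suppose there is a function
$\theta$ with $\theta(t)\to0$ as $t\to\infty$ such that for all $y\in X$ and $z\in[x_0,y]$,
\[
 d\bigl(\Phi(z),[\Phi(x_0),\Phi(y)]\bigr)\le\bigl(1+d(x_0,z)\bigr)\,\theta\bigl(d(x_0,z)\bigr).
\]
Then $\Phi$ has an extension to $X\cup\partial X$ which is continuous at points of $\partial X$ and
embeds $\partial X$ in $\partial X'$.
\end{ThmB}

In a right-angled Coxeter group the product subgroups are not arranged in a tree, they may have many
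factors, and the factors may contain flats of their own. So we need a different kind of template.
Ours is a finite complex of Euclidean boxes, built from a reduced word for an element $g$. Its
combinatorics depends only on the word, and the action enters only through the side lengths.
In Section \ref{sec:boxes} we show that certain changes of side lengths do not move the geodesic
across such a complex. In Section \ref{sec:templates} we show that this geodesic shadows
$[x_0,gx_0]$, and that condition (1) of Theorem 1 produces a change of the permitted kind.

Throughout, $C$ denotes a constant which depends only on the actions and their basepoints, and which
may change from line to line. We write $|g|=d(x_0,gx_0)$ and $|g|'=d(x_0',gx_0')$, and denote the
word metric by $d_S$. The spaces are proper, and the orbit maps are quasi-isometries.

\section{Convex Half-Spaces}
\label{sec:convex}
In this section $(W,S)$ is any Coxeter system with $S$ finite, and \cite{Da} is our reference.
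The \textit{wall} of a conjugate $r$ of a generator is the set of edges of the Cayley graph which $r$
reverses. It divides $W$ into two \textit{half-spaces}, which are exchanged by $r$. Every edge lies
in exactly one wall, and an edge path is geodesic iff it crosses no wall twice.

The next lemma rests on the observation that a convex separating set, together with one of its
sides, is convex. Compare the Convex Splitting Theorem of \cite{HR}.

\begin{lemma}
\label{le:halfspace}
For every half-space $\alpha$, the convex hull of $\alpha x_0$ lies within $C$ of $\alpha x_0$.
\end{lemma}

\begin{proof}
Choose $\mu$ so that the open $\mu$-balls about the orbit cover $X$. Let $r$ exchange $\alpha$ with its
complement, and let $U$ and $V$ be the open $\mu$-neighborhoods of $\alpha x_0$ and $r\alpha x_0$.
Suppose $x\in U\cap V$. Then $x$ is within $\mu$ of $ax_0$ and $bx_0$, where $a\in\alpha$, $b\notin\alpha$, and
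$d_S(a,b)\le C$. A geodesic edge path from $a$ to $b$ contains an edge $\{w,rw\}$, and $r$ fixes the
midpoint of $[wx_0,rwx_0]$. So there is a $D$, independent of $\alpha$, such that $U\cap V$ lies in the
closed $D$-neighborhood $N$ of the fixed set of $r$. Note that $N$ is convex.

Consider a geodesic segment with endpoints in $U\cup N$. It meets $N$ in a possibly empty interval, and
each component of the remainder contains an endpoint. Since $X-N$ is the disjoint union of the open
sets $U-N$ and $V-N$, these components lie in $U$. Thus $U\cup N$ is convex.
Finally, if $x\in N$ is within $\mu$ of $wx_0$, then it is within $\mu+2D$ of $rwx_0$, and one of $w$ and $rw$
lies in $\alpha$.
\end{proof}

A subset $A\subset W$ is \textit{gated} if for each $w\in W$ there is an $a\in A$ such that
$d_S(w,b)=d_S(w,a)+d_S(a,b)$ for all $b\in A$.

\begin{prop}
\label{prop:gated}
If $A$ is gated, then the closed convex hull of $Ax_0$ lies within $C$ of $Ax_0$.
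\end{prop}

\begin{proof}
Let $x$ lie in the hull, choose $w$ with $d(x,wx_0)<\mu$, and let $a$ be as in the definition.
Each wall separating $w$ from $a$ bounds a half-space $\alpha$ which contains $A$ but not $w$.
By Lemma \ref{le:halfspace}, $d_S(w,\alpha)\le C$, so the wall has an edge within $C$ of $w$. The number of
such edges is bounded, and the number of these walls is $d_S(w,a)$.
\end{proof}

Special subgroups are gated, by the existence of shortest coset representatives. The closed convex hull
of $W_Jx_0$ is $W_J$-invariant and $X$ is proper, so this proves Theorem 2.

\begin{corollary}
\label{co:product}
Let $J_1,\dots,J_m$ be disjoint subsets of $S$ which commute with one another. Then
$W_{J_1}\times\dots\times W_{J_m}$ acts cocompactly and factorwise on a closed convex subset
$Y_1\times\dots\times Y_m$ of $X$, and $W_{J_i}$ fixes no point of $\partial Y_i$. In particular, for
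$g_i\in W_{J_i}$,
\[
 \Bigl|\,|g_1\cdots g_m|-\bigl(|g_1|^2+\dots+|g_m|^2\bigr)^{1/2}\Bigr|\le C.
\]
\end{corollary}

\begin{proof}
A cocompact group generated by involutions fixes no point at infinity. Indeed, it has no nontrivial
homomorphism to $\R$, so it would preserve a Busemann function, which would then be bounded.
N. Monod's splitting theorem \cite[Co 10]{Mo} says that a product of groups acting on a proper CAT(0)
space with no fixed point at infinity acts factorwise on an invariant closed convex product. Apply it
to the convex set given by Theorem 2. The formula is exact for a basepoint in the product, and there
are only finitely many choices of $J_1,\dots,J_m$.
\end{proof}

\section{Some Length Calculations}
\label{sec:length}
From now on $W$ is right-angled and $n=|S|$. All edges of a wall have the same label, called its
\textit{type}. Two walls \textit{cross} if all four intersections of their half-spaces are nonempty.
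Two letters of $S$ are \textit{dependent} if they are equal or do not commute. Let $\Hh(g)$ be the set
of walls separating $1$ from $g$, ordered by putting $H<H'$ when $H$ separates $1$ from $H'$. Let $I(g)$
be the set of vertices on geodesic edge paths from $1$ to $g$. An \textit{ideal} of a poset is a
downward closed subset. We will use the following standard facts.

\begin{fact}
\label{fact:heap}
\hspace{0cm}
\begin{enumerate}
\item Walls with dependent types do not cross.
\item A word is reduced unless it has two occurrences of a letter which commutes with everything
between them. The letters $s$ for which $gs$ is shorter than $g$ commute with one another.
\item The letters of a reduced word for $g$ correspond to the walls of $\Hh(g)$. The order is generated
by the relations $H<H'$ in which $H$ precedes $H'$ in the word and their types are dependent.
\item The map $a\mapsto\Hh(a)$ identifies $I(g)$ with the set of ideals of $\Hh(g)$, and $I(g)$ is gated.
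\end{enumerate}
\end{fact}

We will make the identification in (4) without comment. The next lemma is a form of the tracking
theorems of \cite{MRT} and \cite{MT}. We include a proof to get the monotone parameterization.

\begin{lemma}
\label{le:track}
Let $\gamma:[0,1]\to X$ be the geodesic from $x_0$ to $gx_0$. There is a nondecreasing function
$a:[0,1]\to I(g)$ with $a(0)=1$, $a(1)=g$, and $d(a(t)x_0,\gamma(t))\le C$.
\end{lemma}

\begin{proof}
Choose $b(t)\in W$ with $b(t)x_0$ within $\mu$ of $\gamma(t)$, taking $b(0)=1$ and $b(1)=g$. If $t\le t'$, then
$\gamma(t)$ is within $\mu$ of $[x_0,b(t')x_0]$. By Proposition \ref{prop:gated}, $b(t)$ is within a uniform
distance $k$ of $I(b(t'))$. So $\Hh(b(t))-\Hh(b(t'))$ is an upward closed subset of $\Hh(b(t))$ with at most
$k$ elements. Put
\[
 a(t)=\bigcap_{t'\ge t}\Hh\bigl(b(t')\bigr).
\]
This is an ideal of $\Hh(g)$ which increases with $t$. A wall of $\Hh(b(t))-a(t)$ is among the top $k$
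walls of its type in $\Hh(b(t))$. Hence $d_S(a(t),b(t))\le kn$.
\end{proof}

Consecutive values of $a$ are a bounded distance apart. Filling in the gaps, we get a geodesic edge path
$1=a_0,a_1,\dots,a_R=g$, which we call a \textit{track} of $g$. Its vertices are within $C$ of points
occurring in order along $\gamma$. So whenever $i_0<\dots<i_k$,
\begin{equation}
\label{eq:track}
 \sum_{j=1}^k\bigl|a_{i_{j-1}}^{-1}a_{i_j}\bigr|\le|g|+Ck.
\end{equation}

For the rest of this section, $J$ is a connected set with at least two elements. A \textit{thread} is a
word in $J$ in which consecutive letters do not commute. It is \textit{full} if it uses every letter of
$J$, and \textit{closed} if its square is a thread. By Fact \ref{fact:heap}(2), for each reduced word $v$
there is an $s\in J$ such that $vs$ is reduced, and then $vc$ is reduced for every thread $c$ beginning
with $s$. The same holds on the left. By Fact \ref{fact:heap}(3), the walls of a thread form a chain.

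\begin{lemma}
\label{le:neck}
Consider an edge path in $W_J$ labeled by a thread $c_1sc_2$, where $c_1$ and $c_2$ are full, and let $e$ be
the edge labeled by the displayed $s$. If every wall of this path separates $a$ from $b$, where
$a,b\in W_J$, then every geodesic edge path from $a$ to $b$ contains $e$.
\end{lemma}

\begin{proof}
Such a geodesic stays in $W_J$ and contains an edge $e'$ of the wall $H$ of $e$. Suppose $e'\ne e$. Then
some wall $N$, of type $t\in J$, separates $e$ from $e'$. This wall crosses $H$, so it is not a wall of the
thread. For $i=1,2$, let $N_i$ be a wall of $c_i$ of type $t$, and let $\alpha_i$ be its half-space not
containing $e$. These half-spaces are disjoint, so one contains $a$ and the other contains $b$.

Since $N_i$ does not cross $H$, the complement of $\alpha_i$ contains both $e$ and $e'$, and so it meets both
sides of $N$. Since $N_i$ does not cross $N$, all of $\alpha_i$ lies on one side of $N$. This is the side
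containing the thread. Therefore $N$ separates $e'$ from both $a$ and $b$, a contradiction.
\end{proof}

\begin{lemma}
\label{le:closing}
If $\ell'=\lambda\ell$ on $W_J$, then $\bigl||g|'-\lambda|g|\bigr|\le C$ for all $g\in W_J$.
\end{lemma}

\begin{proof}
Write $g$ as a reduced word, and choose $s,s'\in J$ so that $s'gs$ is reduced. Let $c$ be a thread of the
form in Lemma \ref{le:neck} which begins with $s$ and ends with $s'$. Finitely many such threads suffice
for all $g$. The word $cgc$ is reduced, and no letter of $J$ commutes with all letters of $c$, so $(gc)^m$ is
reduced for every $m\ge1$. By Lemma \ref{le:neck}, a track of $(gc)^m$ contains an edge from each copy of
$c$. So \eqref{eq:track} gives $\ell(gc)\ge|g|-C$, while clearly $\ell(gc)\le|g|+C$. The same two estimates
hold in $X'$.
\end{proof}

If $g$ has infinite order, we write $g^\pm\in\partial X$ for the limits of $g^{\pm m}x_0$. The following is
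the usual north-south dynamics of a rank one isometry.

\begin{lemma}
\label{le:ns}
Let $r$ be a closed full thread and let $\eta\ne r^-$ be a limit point of $W_Jx_0$ in $\partial X$. Then
$r^m\eta\to r^+$.
\end{lemma}

\begin{proof}
Choose $w_k\in W_J$ with $w_kx_0\to\eta$, and consider the line through $1$ labeled $\cdots rrr\cdots$.
Suppose that for each wall of this line, almost all $w_k$ lie on its negative side. By Lemmas
\ref{le:track} and \ref{le:neck}, the ray to $\eta$ would pass uniformly close to every $r^{-m}x_0$, giving
$\eta=r^-$. So after passing to a subsequence, all $w_k$ lie on the positive side of one wall of the line.
Then for some $m_0$ and all $m>m_0$, each wall of $\Hh(r^{m-m_0})$ separates $1$ from $r^mw_k$. By the same
lemmas, the ray to $r^m\eta$ passes uniformly close to $r^mx_0$.
\end{proof}

\section{Box Complexes}
\label{sec:boxes}
Let $\Pp$ be a finite poset and define
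\[
 K(\Pp)=\bigl\{u\in[0,1]^\Pp\bigm|u_a=1\textrm{ or }u_b=0\textrm{ whenever }a<b\bigr\}.
\]
This is the CAT(0) cube complex whose vertices are the ideals of $\Pp$ (see \cite{AOS}). The coordinates
which vary on a cube form an antichain. Given positive weights $w=(w_a)$, we give $K(\Pp)$ the path
metric induced by $\sum w_a^2\,du_a^2$. The links are unchanged, so this metric is still CAT(0). The
\textit{diagonal} for $w$ is the geodesic from $(0,\dots,0)$ to $(1,\dots,1)$.

For $c<1$, the set $\{u_a\le c\}$ is a $1$-Lipschitz retract: replace $u_a$ by $\min(u_a,c)$, and $u_b$ by $0$
for all $b>a$. So it is convex, and likewise so is $\{u_a\ge c\}$. It follows that cubes are convex and that
every coordinate is nondecreasing along the diagonal. The diagonal can bend only when a coordinate
leaves $0$ or reaches $1$, which gives us

\begin{fact}
\label{fact:diagonal}
The diagonal is a monotone path made of at most $2|\Pp|$ straight segments, each lying in a cube.
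\end{fact}

Geodesics in complexes like this one were characterized in \cite{OP} and \cite{AOS} by conditions at the
bends. We will examine the bends directly.

\begin{prop}
\label{prop:rescale}
Let $w'_a=\lambda(a)w_a$, where $\lambda>0$. Suppose that $\lambda(a)=\lambda(b)$ whenever $a<b$ and some element of
$\Pp$ is incomparable with both $a$ and $b$. Then $w$ and $w'$ have the same diagonal, up to parameterization.
\end{prop}

\begin{proof}
It suffices to show that the diagonal for $w$ is a local geodesic for $w'$ at each point $p$ where two
segments meet. Let $A$ be the set of coordinates which reach $1$ at $p$, let $B$ be the set of those which
leave $0$ at $p$, and let $E$ be the set of those which lie in $(0,1)$ at $p$. Both $A\cup E$ and $B\cup E$ are
antichains, and no element of $B$ is below an element of $A$. The other coordinates are constant on the
path near $p$. Fixing them defines a convex subcomplex, which near $p$ is the cone
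\[
 Q=\bigl\{(x,y,z)\in[0,\infty)^A\times[0,\infty)^B\times\R^E\bigm|x_ay_b=0\textrm{ whenever }a<b\bigr\}.
\]
Here $x_a=1-u_a$ and $y_b=u_b$. Let $\Gamma$ be the graph on $A\cup B\cup E$ whose edges are the pairs $a<b$.
Then $Q$ is a metric product, with one factor for each component of $\Gamma$. If $\lambda$ is constant on every
component, then the change of metric rescales each factor, and such a change preserves geodesics.

So assume $\Gamma$ has an edge on which $\lambda$ is not constant. No vertex is incomparable with both of its
ends, and in particular $E$ is empty. Let $A_0$ consist of the elements of $A$ lying below all of $B$, and
$B_0$ of the elements of $B$ lying above all of $A$. Put $A_1=A-A_0$ and $B_1=B-B_0$. If an edge has an end
in $A_1\cup B_1$, then some vertex is incomparable with both of its ends, and $\lambda$ is constant on it.
Hence our nonconstant edge joins $A_0$ to $B_0$.

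If one of $A_1$ and $B_1$ is empty, then so is the other. In this case $Q$ consists of two orthants meeting
only at $p$, and our path is a geodesic for any weights. Otherwise $\lambda$ takes a single value $\alpha$ on
$A_0\cup B_1$ and a single value $\beta\ne\alpha$ on $A_1\cup B_0$. Consequently no edge joins $A_1$ to $B_1$, and
$Q$ is the union of the three orthants spanned by $A_0\cup A_1$, $A_1\cup B_1$, and $B_1\cup B_0$.

Write $x=(x^0,x^1)$ and $y=(y^0,y^1)$ accordingly, and let $\|\cdot\|$ be the weighted norm. The map
\[
 (x,y)\mapsto\bigl(\|x^0\|-\|y^1\|,\ \|x^1\|-\|y^0\|\bigr)
\]
takes $Q$ onto the plane with the open fourth quadrant removed, and it does not increase lengths.
Suppose our path runs from $(x,0)$ through the origin to $(0,y)$. The four vectors $x^0,x^1,y^0,y^1$ are
nonzero, and the rays through them determine a length preserving section of the map. So our path is a
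geodesic iff its image is one. This happens iff the angle between $(\|x^0\|,\|x^1\|)$ and
$(-\|y^1\|,-\|y^0\|)$, measured through the second quadrant, is at least $\pi$; that is, iff
\[
 \|x^0\|\,\|y^0\|\ge\|x^1\|\,\|y^1\|.
\]
Passing from $w$ to $w'$ multiplies both sides by $\alpha\beta$.
\end{proof}

\section{Templates}
\label{sec:templates}

\subsection{Buffers}
The \textit{support} of a word is the set of letters it uses.

\begin{defn}
Let $T\subset S$ be nonempty. A $T$-buffer is a concatenation of $n$ words, each with support exactly $T$.
A block is a word $pvq$ such that, for some $T$, the words $p$ and $q$ are $T$-buffers and the support of
$v$ lies in $T$. We call $v$ the core of the block.
\end{defn}

The next lemma is proved by induction on the support, in the spirit of I. Simon's factorization forests
(\cite{Si}). It is important for us that the bounds are polynomial in $1/\epsilon$.

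\begin{lemma}
\label{le:blocks}
Let $0<\epsilon\le1$. In any word of length $L$, we can choose at most $C\epsilon^{-n}$ disjoint blocks so that at
most $\epsilon L+C\epsilon^{-n}$ letters lie outside their cores.
\end{lemma}

\begin{proof}
Let $T$ be the support and $k=|T|$. We prove the statement with $C_k\epsilon^{-k}$ in place of $C\epsilon^{-n}$. The
case $k=0$ is trivial. Call a $T$-buffer occurring in the word \textit{short} if its length is at most
$\epsilon L/4$. If there are short buffers, let $p$ be one which starts first and $q$ one which ends last. If
these are disjoint, we choose the block running from $p$ to $q$. In either case $p$ and $q$ account for at
most $\epsilon L/2$ letters.

There remain at most two subwords, and they contain no short buffer. Cut each of them, from left to
right, into shortest possible words with support $T$, followed by a remainder with smaller support. Any
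$n$ consecutive pieces with support $T$ have total length greater than $\epsilon L/4$, so each subword has at
most $5n/\epsilon$ such pieces. Deleting the last letter of each such piece leaves us with at most $12n/\epsilon$ words
of smaller support. Apply the inductive hypothesis to each of these with $\epsilon/2$ in place of $\epsilon$.
Writing $m=(12n/\epsilon)\,C_{k-1}(\epsilon/2)^{1-k}$, we have chosen at most $1+m$ blocks, and at most
$\epsilon L+10n/\epsilon+m$ letters lie outside their cores.
\end{proof}

\subsection{The Poset of Modules}
Fix $g\in W$ and a reduced word for $g$, of length $R\ge1$. Put
\[
 \epsilon=R^{-1/(n+2)},\qquad\textrm{so that}\qquad\epsilon^{-n-1}=\epsilon R\quad\textrm{and}\quad\sqrt\epsilon\,R=R^{1-\delta}.
\]
Cut the word into at most $\lceil1/\epsilon\rceil$ subwords of length at most $\lceil\epsilon R\rceil$, and apply Lemma
\ref{le:blocks} to each. Given one of the chosen blocks and a component $J$ of its support, consider the
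set $M$ of walls in its core whose types lie in $J$. If $M$ is nonempty, we call it a \textit{module} and
write $J(M)=J$. Each letter of $J$ is repeated in the block and the word is reduced, so $W_J$ is infinite.
The walls of $\Hh(g)$ which lie in no module are called \textit{stray}.

\begin{fact}
\label{fact:sizes}
The number of modules, the size of each module, and the number of stray walls are all at most $C\epsilon R$.
\end{fact}

For distinct modules, write $M<M'$ if some wall of $M$ is below some wall of $M'$.

\begin{lemma}
\label{le:modules}
\hspace{0cm}
\begin{enumerate}
\item If $M<M'$, then every wall of $M$ is below every wall of $M'$. Hence the modules form a poset $\Pp$.
\item If $M$ and $M'$ are incomparable, then $J(M)\subset J(M')^\perp$. In particular, $J(M)$ is active.
\item If $M<M'$ and both are incomparable with $M''$, then $J(M)$ and $J(M')$ lie in a common active set.
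\end{enumerate}
\end{lemma}

\begin{proof}
Consider a module $M$ and a letter $t\in J(M)$. Any two letters of $J(M)$ are joined by a path with fewer
than $n$ edges. Following such a path through the $n$ words of a buffer, we see that an occurrence of $t$ in
the first word of the left buffer is below all of $M$. Likewise an occurrence of $t$ in the last word of
the right buffer is above all of $M$. This proves the following.

\begin{claim}
If a wall precedes the block of $M$, then either its type lies in $J(M)^\perp$ or it is below all of $M$. If a
wall follows the block, then either its type lies in $J(M)^\perp$ or it is above all of $M$.
\end{claim}

(1) Two modules in the same block are incomparable, so the block of $M$ precedes that of $M'$. Let
$H_0<\dots<H_k$ be a chain from $M$ to $M'$ in which consecutive types are dependent, and let $H_i$ be its
last term preceding the block of $M'$. The later terms have types in $J(M')$, so the type of $H_i$ is not in
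$J(M')^\perp$. By the claim, $H_i$, and hence $H_0$, is below all of $M'$. The mirror image of this argument now
shows that each wall of $M'$ is above all of $M$.

(2) This is clear for modules in the same block. The conclusion is symmetric, so assume the block of $M$
comes first. Each $t\in J(M)$ is the type of a wall in that block which is above all of $M$. This wall is
not below $M'$, so $t\in J(M')^\perp$ by the claim.

(3) Put $J=J(M'')$ and take a chain $H_0<\dots<H_k$ as in (1). No $H_i$ is comparable with a wall of $M''$. If
$H_i$ lies outside the block of $M''$, then its type is in $J^\perp$ by the claim. If it lies inside, then its
type is in $J\cup J^\perp$. The type of $H_0$ is in $J^\perp$ by (2), and consecutive types are dependent. So all
the types lie in one component of $J^\perp$. This component contains $J(M)$ and $J(M')$, and it is active.
\end{proof}

We call $K(\Pp)$ the \textit{template} of $g$. By (2), an antichain in $\Pp$ has at most $n$ elements.

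\subsection{Shadowing}
A wall lying between two walls of a module $M$, in the order on $\Hh(g)$, belongs to $M$. So the letters of $M$
spell a reduced word for an element $g_M\in W_{J(M)}$, and we may identify $M$ with $\Hh(g_M)$. Each
$a\in I(g)$ then determines an element $a_M=a\cap M$ of $I(g_M)$.

\begin{lemma}
\label{le:step}
Let $a\subset b$ be elements of $I(g)$. Suppose that the modules meeting $b-a$ form an antichain, and that
$b-a$ contains $k$ stray walls. Then
\[
 \Bigl|\,|a^{-1}b|-\Bigl(\sum_M|a_M^{-1}b_M|^2\Bigr)^{1/2}\Bigr|\le C(1+k).
\]
\end{lemma}

\begin{proof}
Let $U$ be the set of walls of $b-a$ which are not stray. Comparable walls of $U$ lie in the same module, so
any wall between two walls of $U$ is in $U$. Let $c$ be the union of $a$ with the walls outside $U$ which are
below some wall of $U$. Then $c$ and $e=c\cup U$ are ideals, and $a\subset c\subset e\subset b$. We have
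$d_S(a,c)+d_S(e,b)=k$ and $c^{-1}e=\prod_M a_M^{-1}b_M$. Now apply Lemma \ref{le:modules}(2) and Corollary
\ref{co:product}.
\end{proof}

Say that $a\in I(g)$ \textit{represents} $u\in K(\Pp)$ if $a$ contains $M$ whenever $u_M=1$, and is disjoint from
$M$ whenever $u_M=0$. From Fact \ref{fact:sizes} we get

\begin{fact}
\label{fact:represent}
If $a$ and $b$ represent points of the same cube, then $d_S(a,b)\le C\epsilon R$.
\end{fact}

\begin{prop}
\label{prop:shadow}
Give the template positive weights with $\bigl|w_M-|g_M|\bigr|\le C$. Then each point of the diagonal is
represented by an element $a$ such that $ax_0$ is within $CR^{1-\delta}$ of $[x_0,gx_0]$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the length of the diagonal. We begin by showing that
\begin{equation}
\label{eq:lower}
 \Lambda\le|g|+C\epsilon R.
\end{equation}
On a track of $g$, mark the two ends and each vertex at which the last wall of a module has just been
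crossed. To a marked vertex $a$ assign the point $u(a)$ given by
\[
 u(a)_M=\begin{cases}1&\textrm{if }M\subset a,\\ \min\bigl(1,|a_M|/w_M\bigr)&\textrm{otherwise.}\end{cases}
\]
Let $a\subset b$ be consecutive marked vertices. If $M<M'$ and $b$ meets $M'$, then $M$ was completed strictly before
$b$, and so $M\subset a$. It follows that the modules meeting $b-a$ form an antichain, and that the straight
segment from $u(a)$ to $u(b)$ lies in $K(\Pp)$. Only the coordinates in this antichain change, and
\[
 w_M\bigl|u(b)_M-u(a)_M\bigr|\le|a_M^{-1}b_M|+C.
\]
By Lemma \ref{le:step}, the segment has length at most $|a^{-1}b|+C(1+k)$, where $k$ counts the stray walls in
$b-a$. Summing, and using \eqref{eq:track} and Fact \ref{fact:sizes}, we get \eqref{eq:lower}.

Next, let $\alpha_M:[0,1]\to I(g_M)$ be the function which Lemma \ref{le:track} provides for $g_M$. For
$u\in K(\Pp)$, let $a(u)$ be the ideal of $\Hh(g)$ generated by the sets $\alpha_M(u_M)$. If $M<M'$ and
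$\alpha_{M'}(u_{M'})$ is nonempty, then $u_M=1$. Therefore $a(u)_M=\alpha_M(u_M)$ for every $M$, and $a(u)$ represents
$u$. Moreover $a(u)$ is nondecreasing along the diagonal. If $u$ precedes $v$ on one of the segments of Fact
\ref{fact:diagonal}, then only an antichain of coordinates changes, and
\[
 \bigl|a(u)_M^{-1}a(v)_M\bigr|\le w_M(v_M-u_M)+C.
\]
So Lemma \ref{le:step} bounds $|a(u)^{-1}a(v)|$ by the distance from $u$ to $v$ plus $C(1+k)$, where $k$ counts the stray
walls in $a(v)-a(u)$.

Now let $u$ be any point of the diagonal. Subdivide the diagonal at $u$ and at the ends of its segments, and
sum these bounds. Since $a(0,\dots,0)=1$, and $a(1,\dots,1)$ differs from $g$ only in stray walls, we get
\[
 |a(u)|+|a(u)^{-1}g|\le\Lambda+C\epsilon R\le|g|+C\epsilon R.
\]
Comparison with a Euclidean triangle shows that if $d(x,z)+d(z,y)\le d(x,y)+e$, then $z$ is within
$\sqrt{e(d(x,y)+e)}$ of $[x,y]$. In our case this is at most $C\sqrt\epsilon\,R=CR^{1-\delta}$.
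\end{proof}

\section{The Proof of Theorem 1}
We start by putting the two templates together.

\begin{prop}
\label{prop:segments}
Assume condition (1) of Theorem 1. Then for all $y\in X$ and $z\in[x_0,y]$, the point $\Phi(z)$ is within
$C(1+d(x_0,y))^{1-\delta}$ of $[x_0',\Phi(y)]$.
\end{prop}

\begin{proof}
By convexity of the metric, we may assume $y=gx_0$ with $g\ne1$. Form the template of $g$, and put
$w_M=|g_M|+1$. If $J(M)$ is active, put $w'_M=\lambda_{J(M)}w_M$. Otherwise put $w'_M=|g_M|'+1$. By Lemma
\ref{le:closing}, Proposition \ref{prop:shadow} applies to $X'$ with the weights $w'$, as it does to $X$ with
the weights $w$.

If $J_1\subset J_2$ are active, then $\lambda_{J_1}=\lambda_{J_2}$. So Lemma \ref{le:modules}(2) and (3) give the hypothesis
of Proposition \ref{prop:rescale}, and the two diagonals coincide. Let $u^0,\dots,u^k$ be the ends of the
segments of this diagonal. Represent $u^i$ by elements $a_i$ and $a_i'$ such that $a_ix_0$ is within
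$CR^{1-\delta}$ of $[x_0,gx_0]$ and $a_i'x_0'$ is within $CR^{1-\delta}$ of $[x_0',gx_0']$. We may take $a_0=1$ and, after
repeating $u^k$, also $a_k=g$. By Fact \ref{fact:represent}, both $d_S(a_i,a_{i+1})$ and $d_S(a_i,a_i')$ are at most
$CR^{1-\delta}$. The first bound shows that $z$ is within $CR^{1-\delta}$ of some $a_ix_0$. The second then shows that
$\Phi(z)$ is within $CR^{1-\delta}$ of $a_i'x_0'$.
\end{proof}

\begin{lemma}
(1) implies (2), and (2) implies (3).
\end{lemma}

\begin{proof}
Let $t=d(x_0,z)$, which we may assume is large. Let $z=z_0,z_1,\dots,z_m=y$ be the points of $[x_0,y]$ with
$d(x_0,z_k)=2^kt$ for $k<m$ and $d(x_0,y)\le2^mt$. Put $\sigma_k=[x_0',\Phi(z_k)]$, and let $p_k$ be the point of
$\sigma_k$ nearest to $\Phi(z)$. Then $p_0=\Phi(z)$ and $d(x_0',p_k)\le Ct$.

For $k<m$, the segment $\sigma_k$ has length at least $2^kt/C$. The distance to $\sigma_{k+1}$ is a convex function on
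$\sigma_k$. It vanishes at $x_0'$, and by Proposition \ref{prop:segments} it is at most $C(2^kt)^{1-\delta}$ at the other
end. So $d(p_k,\sigma_{k+1})\le Ct(2^kt)^{-\delta}$, and
\[
 d\bigl(\Phi(z),\sigma_m\bigr)\le\sum_{k<m}d(p_k,\sigma_{k+1})\le Ct^{1-\delta}.
\]
This is (2). Given (2), Theorem B extends $\Phi$ to an embedding $\partial X\to\partial X'$. It is onto because $\Phi$ is a
quasi-isometry, and it is equivariant because $\Phi$ is equivariant up to bounded error.
\end{proof}

The converse is an elaboration of the examples in \cite{BR} and \cite{Ya}.

\begin{lemma}
(3) implies (1).
\end{lemma}

\begin{proof}
Let $J$ be active. Choose a closed full thread $r$ in $J$ and an element $z\in W_{J^\perp}$ of infinite order.
Let $g\in W_J$ have infinite order. We must show that $\ell'(g)/\ell(g)=\ell'(r)/\ell(r)$. Replacing $g$ by its
inverse if necessary, assume $g^+\ne r^-$ in $\partial X$. By Lemma \ref{le:ns}, $r^mg^+\to r^+$. So if $k_m$ grows
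quickly enough, the elements $h_m=r^mg^{k_m}$ satisfy
\[
 h_mx_0\to r^+\qquad\textrm{and}\qquad|h_m|'/|h_m|\to\ell'(g)/\ell(g).
\]
Choose $j_m>0$ with $|z^{j_m}|/|h_m|\to1$. Apply Corollary \ref{co:product} to $J$ and $J^\perp$ in both spaces. In $X$,
the points $h_mz^{j_m}x_0$ converge to the midpoint $\xi$ of the join arc from $r^+$ to $z^+$. This point does not
depend on $g$. By (3), the points $h_mz^{j_m}x_0'$ converge to the image of $\xi$. The position of this image along
its join arc determines
\[
 \lim_{m\to\infty}\frac{|h_m|'}{|z^{j_m}|'}=\frac{\ell'(g)}{\ell(g)}\cdot\frac{\ell(z)}{\ell'(z)}.
\]
So $\ell'(g)/\ell(g)$ does not depend on $g$ either.
\end{proof}

Of course (3) implies (4).

\begin{lemma}
If $W$ is irreducible, then (4) implies (3).
\end{lemma}

\begin{proof}
If there is no active set, then (1) holds and we are done. Otherwise $W$ contains $\Z^2$, and so
$\partial X$ has more than two points. Let $\phi:\partial X\to\partial X'$ be an equivariant homeomorphism, and let $r$ be a
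closed full thread in $S$. Choose $\eta\in\partial X$ so that neither $\eta$ nor $\phi(\eta)$ is the point $r^-$ of its
boundary. Applying Lemma \ref{le:ns} in both spaces, we see that $\phi(r^+)=r^+$.

Suppose $w_mx_0\to\xi\in\partial X$. It suffices to show that every subsequence has a further subsequence along
which $w_mx_0'\to\phi(\xi)$. So we may assume that there is an $s\in S$ with $w_ms$ longer than $w_m$ for all $m$.
Choose $r$ beginning with $s$. Then $w_mr^k$ is reduced for all $k\ge0$. By Lemmas \ref{le:track} and \ref{le:neck},
the ray from $x_0$ to $w_mr^+$ passes uniformly close to $w_mx_0$, and the same is true in $X'$. The first
statement gives $w_mr^+\to\xi$ in $\partial X$. Applying $\phi$, we get $w_mr^+\to\phi(\xi)$ in $\partial X'$. The second
statement now gives $w_mx_0'\to\phi(\xi)$.
\end{proof}

Finally, let $W_1,\dots,W_m$ be the irreducible factors of an arbitrary $W$. By Corollary \ref{co:product},
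$\partial X$ is the join $\partial Y_1\ast\dots\ast\partial Y_m$, where $W_i$ acts geometrically on $Y_i$ with the same translation
lengths as on $X$. Furthermore, $\partial Y_i$ is exactly the fixed set of the product of the other factors. The
same holds for $X'$. So an equivariant homeomorphism $\partial X\to\partial X'$ restricts to equivariant homeomorphisms
$\partial Y_i\to\partial Y_i'$, and conversely the join of such maps is an equivariant homeomorphism. This completes the
proof of Theorem 1.

\begin{proof}[Proof of Corollary 3]
If an active set $J$ has two elements, then $W_J$ is infinite dihedral and condition (1) for $J$ is automatic.
So suppose $|J|\ge3$. If $x'=\lambda x$ on $J$, then the convex subcomplexes spanned by $W_J$ are homothetic, and
$\ell'=\lambda\ell$ on $W_J$.

For the converse, it suffices to recover $x$ from $\ell$ on each connected triple in $J$. Let $s,t,u$ be such a
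triple, where $t$ commutes with neither $s$ nor $u$. In $\Sigma_x$ we have $\ell(st)=x_s+x_t$ and $\ell(ut)=x_u+x_t$. If
$s$ and $u$ do not commute, then also $\ell(su)=x_s+x_u$, and we are done. If they commute, then
\[
 \ell(sut)=\sqrt{x_s^2+x_u^2}+x_t.
\]
With $\ell(st)$ and $\ell(ut)$ held fixed, this is a strictly decreasing function of $x_t$. So $x$ is again
determined on the triple. All the assertions now follow from Theorem 1.
\end{proof}

\end{document}
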